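\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Unique continuation in measure]{An elementary proof of unique continuation in measure for fractional heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Banerjee and Garofalo on unique continuation in measure for $(\p_t-\Delta)^s u+Vu=0$, $0<s<1$. The proof uses a Hermite expansion and a convolution inequality in one variable. It needs no extension problem, no regularity theory and no earlier unique continuation theorem. It applies to every bounded potential, and it shows that the solution vanishes in the whole past.
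\end{abstract}

\maketitle

\section{Introduction and statement of the result}

An equation has the unique continuation property in measure if its nontrivial solutions cannot vanish on a set of positive measure. For local equations this is usually proved in two stages. An energy inequality first shows that a solution vanishes to infinite order at a density point of its zero set, and a strong unique continuation theorem is then applied, see for instance \cite{DG}. For nonlocal equations both stages are usually carried out on an extension problem in one more variable. In this note we show that for the fractional heat operator a single direct iteration replaces them both.

Let $n\ge1$, $0<s<1$ and $H=\p_t-\Delta_x$ in $\Rn_x\times\R_t$. We write $\hat u(\xi,\sigma)$ for the Fourier transform with kernel $e^{-2\pi i(\langle \xi,x\rangle+\sigma t)}$. Using the principal branch of the power, we set
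\[
\widehat{H^su}=L^s\,\hat u,\qquad L=4\pi^2|\xi|^2+2\pi i\sigma,\qquad
\Dom(H^s)=\{u\in L^2(\R^{n+1})\mid L^s\hat u\in L^2(\R^{n+1})\}.
\]
We consider the equation
\begin{equation}\label{eq}
H^su+V(x,t)\,u=0.
\end{equation}
Identities between $L^2$ functions, including \eqref{eq}, are understood almost everywhere. Functions may be complex valued, $B_r\subset\Rn$ is the open ball of radius $r$ about the origin, and $|F|$ is the Lebesgue measure of $F\subset \Rn$.

\begin{thrm}\label{main}
Let $u\in\Dom(H^s)$ be a solution of \eqref{eq} in $B_1\times(-1,0]$, with $V\in L^\infty(B_1\times(-1,0])$. If $u=0$ in $F\times(-1,0]$, where $F\subset B_1$ is measurable and $|F|>0$, then $u\equiv0$ in $\Rn\times(-\infty,0]$.
\end{thrm}

This contains the theorem of Banerjee and Garofalo \cite[Theorem 1.1]{BG2}. There $V$ is of class $C^1$ when $s\ge1/2$ and of class $C^2$ when $s<1/2$, and the conclusion is stated in $\Rn\times(-1,0]$. Their proof uses the regularity theory of the extension problem \cite{BG1}, a conditional doubling inequality \cite{ABDG}, a trace interpolation inequality \cite{AB} and a compactness argument. With these tools they reduce the statement to the space-like strong unique continuation theorem of \cite{ABDG}. For the time-independent problem see \cite{FF,GRSU}.

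None of these results is used here. On the Hermite coefficients of a function, $H^{-s}$ acts as a fractional integral in one variable. The binomial series then gives a Carleman estimate, which says that $u$, minus a polynomial, vanishes at a given point faster than $H^su$ by a factor $|t|^s$. At a density point of the zero set the polynomial must be zero. Since $|H^su|\le \|V\|_\infty|u|$ near that point, the gain can be iterated, and it yields exponential decay of the Hermite coefficients of $H^su$. The coefficients of the discarded polynomials are moments of these same functions. All the moments therefore vanish, and so does $H^su$ for $t<0$.

Several of the ideas have earlier sources. The closest work in method is Prasad's proof \cite{P} of strong unique continuation for $(-\Delta)^su=Vu$ with $V\in L^{n/2s}_{\mathrm{loc}}$ and $n\ge3$. He also avoids the extension. He subtracts a Taylor polynomial from the Riesz kernel, as Jerison and Kenig did \cite{JK}, and shows that vanishing to infinite order cancels the resulting polynomial. Lemma \ref{L:carl} below uses the same cancellation mechanism. His proof relies on the estimates of \cite{JK}, on the analyticity of $s$-harmonic functions and on weak unique continuation, whereas we need no counterpart of these. Improving a pointwise expansion step by step is classical, see \cite{CZ}. The Gaussian weights, and their link with Hermite expansions, come from the work of Escauriaza and Vega on the heat operator \cite{E,EV}. Stan \cite{S} obtained inequalities with these weights for fractional powers acting on Schwartz functions, by a high-dimensional limit. The use of moments in nonlocal uniqueness goes back to Riesz \cite{R}; see \cite{FGKU} for moments of a heat semigroup in the reciprocal of time, and \cite{G} for a strong-type theorem in which the growth of the moments is a hypothesis.

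Section \ref{s:n} sets up the Hermite expansion and proves the one-dimensional inequality. Section \ref{s:m} contains the Carleman estimate and the proof of Theorem \ref{main}.

\section{Notation and preliminaries}\label{s:n}

We write $Q=B_1\times(-1,0)$ and $G(x,\tau)=(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau}$. The letters $j,k,m$ stand for nonnegative integers, $\alpha$ is a multi-index, and $C(s)$ denotes constants that depend only on $s$.

For $\rho>0$ the operator $P_\rho h(x,t)=\int_{\Rn}G(x-y,\rho)\,h(y,t-\rho)\,dy$ has Fourier multiplier $e^{-\rho L}$. If $u\in\Dom(H^s)$ and $f=H^su$, then
\begin{equation}\label{inv}
u^\ve:=\frac1{\Gamma(s)}\int_0^\infty\rho^{s-1}e^{-\ve\rho}P_\rho f\,d\rho\ \longrightarrow\ u\qquad\text{in }L^2(\R^{n+1})\text{ as }\ve\to0^+.
\end{equation}
Indeed, the Fourier transform of $u^\ve$ is $(L+\ve)^{-s}L^s\hat u$. Since $|L|\le|L+\ve|$, dominated convergence applies.

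For functions $h$ on $\Rn\times(-\infty,0)$ and $\psi$ on $(0,\infty)$, and for $\la,\mu\in\R$, we define
\[
\|h\|_\la^2=\int_0^\infty\!\!\int_{\Rn}|h(x,-\tau)|^2\,\tau^{-2\la}e^{-\frac{|x|^2}{4\tau}}\,dx\,d\tau,
\qquad
[\psi]_\mu^2=\int_0^\infty|\psi(\tau)|^2\,\tau^{-2\mu}\,\frac{d\tau}{\tau}.
\]
Note that $\|h\|_0\le\|h\|_{L^2}$.

The heat polynomials $W_\alpha$ are defined by $e^{\langle x,\xi\rangle+t|\xi|^2}=\sum_\alpha W_\alpha(x,t)\xi^\alpha$. They satisfy $W_\alpha(rx,r^2t)=r^{|\alpha|}W_\alpha(x,t)$; degrees and homogeneity will always refer to these parabolic dilations. For fixed $\tau>0$ the functions
\[
W_\alpha(x,-\tau)=\frac{(2\tau)^{|\alpha|}}{\alpha!}\,\frac{(-\p_x)^\alpha G(x,\tau)}{G(x,\tau)}
\]
are rescaled Hermite polynomials. They form an orthogonal basis of $L^2(G(x,\tau)dx)$, with squared norms $(2\tau)^{|\alpha|}/\alpha!$, see \cite[Chapter V]{Sz}. The coefficients of $h(\cdot,-\tau)$ in this basis are therefore
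\[
h_\alpha(\tau)=\int_{\Rn}h(x,-\tau)\,(-\p_x)^\alpha G(x,\tau)\,dx.
\]
Integrating Parseval's identity in $\tau$, we obtain
\begin{equation}\label{pars}
\|h\|_\la^2=(4\pi)^{n/2}\sum_\alpha\frac{2^{|\alpha|}}{\alpha!}\,[h_\alpha]^2_{\la-\kappa_\alpha},
\qquad\text{where }\ \kappa_\alpha=\frac{n+2+2|\alpha|}{4}\in\tfrac14\Z .
\end{equation}

By the Cauchy--Schwarz inequality, the map $h\mapsto h_\alpha$ is bounded from $L^2(\R^{n+1})$ to $L^2(a,\infty)$ for each $a>0$. Moreover, $G(\cdot,\tau)*G(\cdot,\rho)=G(\cdot,\tau+\rho)$ gives $(P_\rho h)_\alpha(\tau)=h_\alpha(\tau+\rho)$. Taking coefficients in the definition of $u^\ve$, we thus find for a.e.\ $\tau>0$
\begin{equation}\label{weyl}
\Gamma(s)\,e^{-\ve\tau}u^\ve_\alpha(\tau)=\int_\tau^\infty(\rho-\tau)^{s-1}e^{-\ve\rho}f_\alpha(\rho)\,d\rho .
\end{equation}

We will expand the kernel in \eqref{weyl} by means of the binomial series
\begin{equation}\label{bin}
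(1-r)^{s-1}=\sum_{j\ge0}c_jr^j\quad(0<r<1),\qquad 0<c_j=\prod_{l=1}^j\Big(1-\frac sl\Big)\le(j+1)^{-s}.
\end{equation}
The last bound follows from $1-s/l\le e^{-s/l}$. The next lemma controls the remainder, uniformly in the number of terms removed.

\begin{lemma}\label{L:one}
For $\mu\in\R\setminus\Z$ let
\[
K_\mu(r)=(1-r)^{s-1}\mathbf 1_{(0,1)}(r)-\sum_{0\le j<\mu}c_jr^j,
\qquad
R_\mu\psi(\tau)=\int_0^\infty K_\mu(\tau/\rho)\,\rho^{s-1}\psi(\rho)\,d\rho.
\]
If $[\psi]_{\mu-s}<\infty$, the integral converges absolutely for a.e.\ $\tau>0$, and
\[
[R_\mu\psi]_\mu\le\frac{C(s)}{\dist(\mu,\Z)}\,[\psi]_{\mu-s}.
\]
\end{lemma}

\begin{proof}
The function $\tau^{-\mu}R_\mu\psi(\tau)$ is the convolution of $r^{-\mu}K_\mu(r)$ and $\rho^{s-\mu}\psi(\rho)$ on the multiplicative group $(0,\infty)$. By Young's inequality it suffices to bound $r^{-\mu}K_\mu$ in $L^1(dr/r)$. We have $K_\mu(r)=\sum_{j>\mu}c_jr^j$ for $r<1$, and $K_\mu(r)=-\sum_{j<\mu}c_jr^j$ for $r>1$. We integrate term by term, and then use \eqref{bin} and H\"older's inequality:
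\[
\int_0^\infty r^{-\mu}|K_\mu(r)|\,\frac{dr}r=\sum_{j\ge0}\frac{c_j}{|j-\mu|}
\le\Big(\sum_{j\ge0}(j+1)^{-2}\Big)^{\frac s2}\Big(\sum_{j\ge0}|j-\mu|^{-\frac2{2-s}}\Big)^{\frac{2-s}2}.
\]
Since $\frac2{2-s}>1$, the right-hand side is at most $C(s)/\dist(\mu,\Z)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:m}

We call a function $u$ \emph{flat} if, for every $m$,
\begin{equation}\label{flat}
r^{-m}u(rx,r^2t)\longrightarrow0\quad\text{in measure on $Q$, as }r\to0^+.
\end{equation}
Only convergence in measure is required, so this condition will be immediate at a density point of the zero set. We first prove a Carleman estimate for flat functions. The equation \eqref{eq} plays no role in it.

\begin{lemma}\label{L:carl}
Let $0<s<1$, let $u\in\Dom(H^s)$ be flat, and let $f=H^su$. Suppose that $\la\ge0$ satisfies $\|f\|_\la<\infty$ and $d:=\dist(\la+s,\frac14\Z)>0$. Then
\begin{equation}\label{carl}
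\|u\|_{\la+s}\le\frac{C(s)}{d}\,\|f\|_\la,
\end{equation}
and
\begin{equation}\label{mom}
\int_0^\infty\rho^{s-1-j}f_\alpha(\rho)\,d\rho=0\qquad\text{whenever }\ 1\le j<\la+s-\kappa_\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu_\alpha=\la+s-\kappa_\alpha$. By \eqref{pars} we have $\dist(\mu_\alpha,\Z)\ge d$ and $[f_\alpha]_{\mu_\alpha-s}<\infty$. We rewrite \eqref{weyl} as
\begin{equation}\label{split}
\Gamma(s)\,e^{-\ve\tau}u^\ve_\alpha(\tau)-R_{\mu_\alpha}\big(e^{-\ve\rho}f_\alpha\big)(\tau)
=\sum_{0\le j<\mu_\alpha}c_j\,\tau^j\int_0^\infty\rho^{s-1-j}e^{-\ve\rho}f_\alpha(\rho)\,d\rho .
\end{equation}
The integrals on the right converge absolutely by the Cauchy--Schwarz inequality: on $(0,1)$ because $j<\mu_\alpha$ and $[f_\alpha]_{\mu_\alpha-s}<\infty$, and on $(1,\infty)$ because $f_\alpha\in L^2(1,\infty)$. When $j\ge1$ this is also true for $\ve=0$.

Let $\ve\to0^+$. By \eqref{inv} and Lemma \ref{L:one}, the left-hand side of \eqref{split} tends to $\Gamma(s)u_\alpha-R_{\mu_\alpha}f_\alpha$ in $L^2_{\mathrm{loc}}(0,\infty)$. The polynomials on the right have bounded degree, so their coefficients converge. Hence there are numbers $b_{\alpha j}$ such that
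\begin{equation}\label{exp}
u_\alpha(\tau)-\sum_{0\le j<\mu_\alpha}b_{\alpha j}\tau^j=\frac{R_{\mu_\alpha}f_\alpha(\tau)}{\Gamma(s)},
\qquad
b_{\alpha j}=\frac{c_j}{\Gamma(s)}\int_0^\infty\rho^{s-1-j}f_\alpha(\rho)\,d\rho\quad\text{if }j\ge1 .
\end{equation}
The condition $j<\mu_\alpha$ is equivalent to $2j+|\alpha|<N$, where $N=2(\la+s)-\frac{n+2}2$. Thus
\[
p(x,t)=\sum_{2j+|\alpha|<N}b_{\alpha j}\,(-t)^j\,W_\alpha(x,t)
\]
is a polynomial whose terms all have degree less than $N$, and $p_\alpha(\tau)=\sum_{0\le j<\mu_\alpha}b_{\alpha j}\tau^j$. We apply Lemma \ref{L:one} to each identity \eqref{exp} and sum over $\alpha$ with \eqref{pars}. This gives
\begin{equation}\label{modp}
\|u-p\|_{\la+s}\le\frac{C(s)}d\,\|f\|_\la .
\end{equation}

Both \eqref{carl} and \eqref{mom} follow once we show that $p=0$. Suppose not, and let $p^*$ be the nonzero homogeneous part of $p$ of lowest degree, say $m<N$. A change of variables gives
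\[
\big\|r^{-m}(u-p)(rx,r^2t)\big\|_{\la+s}=r^{N-m}\|u-p\|_{\la+s}\longrightarrow0\qquad\text{as }r\to0^+ .
\]
The weight in this norm is positive, so $r^{-m}(u-p)(rx,r^2t)\to0$ in measure on $Q$. Also $r^{-m}p(rx,r^2t)\to p^*$ uniformly on $Q$. Therefore $r^{-m}u(rx,r^2t)\to p^*\ne0$ in measure on $Q$, contrary to \eqref{flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x_0\in B_1$ be a density point of $F$, and let $r_0=1-|x_0|$. We replace $u$ by $u(x_0+r_0x,r_0^2t)$ and change $F$ accordingly. We may then assume that the origin is a density point of $F$, and that $f=H^su$ satisfies
\[
|f|\le\Lambda|u|\quad\text{in }Q,\qquad \Lambda=\|V\|_{L^\infty}.
\]
For $r<1$, the function $u(rx,r^2t)$ vanishes in $Q$ outside a set of measure $r^{-n}|B_r\setminus F|$. This measure tends to zero with $r$, so $u$ is flat.

Let $\la>0$. If $(x,-\tau)\notin Q$ and $\tau>0$, then $\tau\ge1$ or $|x|\ge1$, and hence
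\[
\tau^{-2\la}e^{-\frac{|x|^2}{4\tau}}\le\max\big\{1,(8\la/e)^{2\la}\big\}\le(1+3\la)^{2\la}.
\]
In $Q$ we have $\tau<1$ and $|f|\le\Lambda|u|$. It follows that
\begin{equation}\label{use}
\|f\|_\la\le\Lambda\|u\|_\nu+E(\la)\quad\text{for }0<\la\le\nu,\qquad\text{where }\ E(\la)=(1+3\la)^\la\|f\|_{L^2}.
\end{equation}

\smallskip
\noindent\emph{Step 1: iteration.} Fix an integer $q\ge1/s$ and a number $\delta\in(0,s)$ such that $\delta$ and $\delta+s$ are irrational. Put $\la_k=\delta+k/q$. For every $k$ we have
\[
\la_{k+1}\le\la_k+s,\qquad\dist\big(\la_k+s,\tfrac14\Z\big)\ge\dist\big(\delta+s,\tfrac1{4q}\Z\big)>0 .
\]
Since $u\in\Dom(H^s)\subset\Dom(H^\delta)$, we can apply Lemma \ref{L:carl} with $\delta$ in place of $s$ and $\la=0$. It gives $\|u\|_\delta<\infty$, and so $\|f\|_{\la_0}<\infty$ by \eqref{use}. If $\|f\|_{\la_k}<\infty$, then \eqref{use} and \eqref{carl} give
\[
\|f\|_{\la_{k+1}}\le\Lambda\|u\|_{\la_k+s}+E(\la_{k+1})\le A\|f\|_{\la_k}+E(\la_{k+1}),
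\]
with $A$ independent of $k$. As $E$ is nondecreasing, induction yields
\[
\|f\|_{\la_k}\le(A+1)^k\big(\|f\|_{\la_0}+E(\la_k)\big)<\infty\qquad\text{for all }k.
\]
In particular, \eqref{mom} holds for all $\alpha$ and all $j\ge1$. We now take $k=qj$ and use $E(\delta+j)\le(4+3j)^{j+1}\|f\|_{L^2}$. By Stirling's formula there is $M>0$ such that
\begin{equation}\label{fact}
\|f\|_{\delta+j}\le M^{j+1}j!\qquad\text{for all }j.
\end{equation}

\smallskip
\noindent\emph{Step 2: the moments determine $f$.} Fix $\alpha$, and let $\eta=1/(2M)$. By \eqref{pars} and \eqref{fact},
\[
\big[e^{\eta/\rho}f_\alpha\big]_{\delta-\kappa_\alpha}\le\sum_{j\ge0}\frac{\eta^j}{j!}\,[f_\alpha]_{\delta+j-\kappa_\alpha}<\infty .
\]
Recall also that $f_\alpha\in L^2(1,\infty)$. By the Cauchy--Schwarz inequality, the integral
\[
\Phi(z)=\int_0^\infty e^{z/\rho}\rho^{s-2}f_\alpha(\rho)\,d\rho=\int_0^\infty e^{zy}\,y^{-s}f_\alpha(1/y)\,dy
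\]
converges absolutely in the half-plane $\operatorname{Re}z<\eta$, and so it is holomorphic there. For $j\ge1$, the derivative $\Phi^{(j-1)}(0)$ is the integral in \eqref{mom}, which is zero. Hence $\Phi\equiv0$. On the imaginary axis $\Phi$ is the Fourier transform of the integrable function $y^{-s}f_\alpha(1/y)\mathbf 1_{(0,\infty)}(y)$. Therefore $f_\alpha=0$.

Since $\alpha$ was arbitrary, \eqref{pars} shows that $f=0$ for $t<0$. Then $P_\rho f=0$ for $t<0$ and every $\rho>0$, and \eqref{inv} gives $u\equiv0$ in $\Rn\times(-\infty,0]$.
\end{proof}

\begin{rmrk}
The conclusion also holds pointwise wherever $u$ is continuous relative to $\{t\le0\}$, including on the slice $t=0$. Likewise, the value at time $t$ of the extension of $u$ used in \cite{BG2} is an integral of the values of $u$ at earlier times. That extension, and with it its trace, therefore vanishes at every time $t\le0$.
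\end{rmrk}

\begin{rmrk}
The set $F$ was used only to verify \eqref{flat}. That condition also holds if $\int_{B_r\times(-r^2,0)}|u|^2\,dx\,dt=O(r^k)$ for every $k$. The same proof therefore gives the strong unique continuation theorem \cite[Theorem 1.1]{ABDG} for bounded potentials, with the conclusion $u\equiv0$ in $\Rn\times(-\infty,0]$.
\end{rmrk}

\end{document}
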